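\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\TwSh}{TwSh}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Mack}{\mathbf{Mack}}
\newcommand{\PrL}{\mathrm{Pr}^{L}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
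\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\SpL}{\Sp^{\cL}}
\newcommand{\SpU}{\Sp^{\cL}_{\mathrm{uni}}}
\newcommand{\UTHH}{\THH^{\cL}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The Universal Twisted Shadow for a Compact Lie Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sun showed that $C_n$-twisted topological Hochschild homology is a twisted shadow. For every compact Lie group $G$, we construct a twisted Hochschild theory of genuine $G$-ring spectra and prove that it is the universal coherent, colimit-preserving twisted shadow. For $G=C_n$ it specializes to $C_n$-twisted THH. Its target is an explicit stable category built from $G$-orbits with an automorphism. For a finite group of exponent $n$, the target is a localization of genuine $(G\times C_n)$-spectra; in positive dimension, a unipotence condition appears. We deduce that all such spectrum-valued twisted shadows are built from twisted THH of geometric fixed points, and we determine the exact period of the twofold cyclicity operator. For Green functors, we determine when twists of ordinary shadows account for all colimit-preserving twisted shadows.
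\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The cyclic invariance of Hochschild homology is what allows it to receive traces. Shadows on bicategories \cite{PS} isolate this property, and topological Hochschild homology ($\THH$) is their main homotopical example. For ring spectra with a group action there is more than one cyclically invariant theory, since a factor may be acted on by a group element as it passes around the circle. The $C_n$-twisted theory $\THH_{C_n}$ of \cite{ABGHLM} is of this kind. Adamyk, Gerhardt, Hess, Klang, and Kong \cite{AGHKK} observed that it is cyclically invariant without being a shadow.

Sun \cite{Sun} identified the structure that it does have. Twisting an ordinary shadow by a group element produces a \emph{twisted shadow}, which satisfies the weaker axioms of Beliakova, Putyra, and Wehrli \cite{BPW}. By \cite[Theorems~1.1 and~1.2]{Sun}, both $\THH_{C_n}$ and the twisted Hochschild homology of $C_n$-Green functors are twisted shadows. On the bicategory of all genuine $G$-ring spectra and bimodules, this construction is available for central elements of $G$, because these act by equivariant maps. It leaves open how the other elements of $G$ enter, and which other twisted shadows exist.

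We answer both questions for every compact Lie group $G$. The twisted shadows that we classify are the \emph{cocontinuous} ones: they are homotopy coherent and preserve colimits of bimodules (Definition~\ref{def:cocontinuous}). For Green functors and an ordinary target category, coherence is automatic. We make no classification claim for twisted shadows that are defined only on the homotopy bicategory of ring spectra.

Let $\cO$ be the orbit $\infty$-category of $G$, and let $\cL=\Fun(S^1,\cO)$ be the $\infty$-category of orbits equipped with an automorphism. Inverting representation spheres in based presheaves on $\cL$ gives a stable $\infty$-category $\SpL$. The forgetful functor $p\colon\cL\to\cO$ induces a symmetric monoidal functor $p^*\colon\Sp^G\to\SpL$ with a tautological automorphism $\sigma$. For a $G$-ring spectrum $R$ and an $R$-bimodule $M$, we set
\[
\UTHH(R;M):=\bigl|B^{\mathrm{cyc}}_\bullet(p^*R;{}^\sigma p^*M)\bigr|\in\SpL .
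\]

An object $Y\in\SpL$ has geometric fixed points $\Phi^{H,w}Y$ for each closed subgroup $H$ and each element $w$ of the Weyl group $W_GH$. As $w$ varies, these form a local system of spectra on the manifold $W_GH$. We call $Y$ \emph{unipotent} if, for every $H$, this local system lies in the localizing subcategory generated by the constant ones. Write $\SpU$ for the full subcategory of unipotent objects.

\begin{thm}[Theorem~\ref{thm:main}]\label{thm:A}
Let $G$ be a compact Lie group. Then $\UTHH$ is a cocontinuous twisted shadow on $G$-ring spectra with values in $\SpU$, and the following hold.
\begin{enumerate}
\item For every presentable $\infty$-category $\cT$, composition with $\UTHH$ is an equivalence from colimit-preserving functors $\SpU\to\cT$ to cocontinuous $\cT$-valued twisted shadows.
\item The twisted shadows so obtained include $\THH(R;{}^zM)\in\Sp^G$ for every central $z\in G$, and $\THH(\Phi^HR;{}^w\Phi^HM)\in\Sp$ for every closed $H\leq G$ and every $w\in W_GH$.
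\item We have $\SpU=\SpL$ if and only if $G$ is finite.
\end{enumerate}
\end{thm}

The case $G=C_n$, $z=e^{2\pi i/n}$ of (2) gives \cite[Theorem~1.1]{Sun} on homotopy bicategories. Part (1) makes it possible to prove statements about all cocontinuous twisted shadows at once.

\begin{thm}[Theorems~\ref{thm:generation} and~\ref{thm:period}]\label{thm:B}
Let $G$ be a compact Lie group.
\begin{enumerate}
\item The $\infty$-category of cocontinuous spectrum-valued twisted shadows on $G$-ring spectra is equivalent to $\SpU$. It is generated under colimits and desuspensions by the theories $\THH(\Phi^HR;{}^w\Phi^HM)$.
\item If $G$ is finite of exponent $n$, it is equivalent to the $\infty$-category of genuine $(G\times C_n)$-spectra whose fixed points vanish at all subgroups that do not surject onto $C_n$.
\item Let $k\geq1$. The relation $(\theta_{N,M}\theta_{M,N})^k\simeq\id$ holds for the cyclicity maps of every cocontinuous twisted shadow if and only if $G$ is finite and its exponent divides $k$.
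\end{enumerate}
\end{thm}

The relation in (3) was proved in \cite[Section~4.1]{Sun} for the twist of an ordinary shadow by an element of order $k$. In the algebraic setting, we can say exactly when such twists exhaust the possibilities.

\begin{thm}[Theorem~\ref{thm:exhaust}]\label{thm:C}
Let $G$ be finite and let $\Bbbk\subseteq\mathbb Q$ be a subring. Every cocontinuous twisted shadow on $G$-Green functors with values in $\Bbbk$-modules is a direct sum of twists of ordinary shadows by central elements if and only if $G$ is abelian and $|G|$ is invertible in $\Bbbk$.
\end{thm}

The proof of Theorem~\ref{thm:A} has a formal part and a computational part. The formal part shows that twisted shadows on algebras in a symmetric monoidal $\infty$-category $\cV$ are corepresented by $\cV\otimes_{\cV\otimes\cV}\cV$. We claim no novelty for this principle. It is a form of Kaledin's passage from trace functors to trace theories \cite{Kaledin}, and the resulting formula is a version of the categorified Chern character of \cite{TV,HSS}. For the trivial group, Theorem~\ref{thm:A} is a variant of the universal property of $\THH$ due to Harpaz, Nikolaus, and Saunier \cite{HNS}.

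The new part is the computation of this tensor product for $\cV=\Sp^G$. The closest earlier result is Tambara's theorem \cite{Tambara} that, for a finite group, the Drinfeld center of the abelian category of Mackey functors consists of Mackey functors on $G$-sets with an automorphism. Our computation is its counterpart for genuine spectra and compact Lie groups; see Remark~\ref{rem:center}. The analogous description by loop spaces in derived algebraic geometry is due to Ben-Zvi, Francis, and Nadler \cite{BFN}. Other equivariant refinements of $\THH$ for finite groups are constructed in \cite{CGK,HilmanRamzi}, and \cite{CGK} also recovers $\THH_{C_n}$ from a larger equivariant object.

One difficulty in positive dimension is that it is unclear whether $p^*$ preserves compact objects. We prove that it does by borrowing the higher block presentation from symbolic dynamics \cite{LindMarcus} and using the descending chain condition on closed subgroups.

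\subsection*{Organization}
Section~\ref{sec:background} fixes definitions and collects the results we quote. Section~\ref{sec:formal} contains the formal part of the argument. Section~\ref{sec:loops} constructs $\SpL$ and studies its geometric fixed points. Theorems~\ref{thm:A}, \ref{thm:B}, and~\ref{thm:C} are proved in Sections~\ref{sec:main}, \ref{sec:properties}, and~\ref{sec:green}, respectively.

\section{Background}\label{sec:background}

We first recall twisted shadows and their coherent form. We then list the facts about module categories and equivariant spectra that are used later.

\subsection{Twisted shadows}
Horizontal composition $\odot$ is written from left to right, unit $1$-cells are denoted by $U$, and associators and unitors are suppressed.

\begin{definition}[{\cite{BPW}, \cite[Section~4.1]{Sun}}]\label{def:twisted}
A \emph{twisted shadow} on a bicategory $\cB$, with values in a category $\cT$, consists of functors $T_R\colon\cB(R,R)\to\cT$ and natural isomorphisms $\theta_{M,N}\colon T_R(M\odot N)\to T_S(N\odot M)$, for $M\colon R\to S$ and $N\colon S\to R$, such that
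\begin{equation}\label{eq:axioms}
\theta_{M,N\odot P}=\theta_{P\odot M,N}\circ\theta_{M\odot N,P},\qquad \theta_{M,U}=\id .
\end{equation}
\end{definition}

Put $\Psi_M:=\theta_{U,M}$. The first axiom gives $\Psi_{M\odot N}=\theta_{N,M}\theta_{M,N}$, so $\Psi$ is the twofold cyclicity operator. The ordinary shadows are the twisted shadows with $\Psi=\id$.

Let $\PrL$ be the symmetric monoidal $\infty$-category of presentable $\infty$-categories and colimit-preserving functors, and let $\cV\in\CAlg(\PrL)$. For associative algebras $R,S$ in $\cV$, write $\cB(R,S)$ for the $\infty$-category of $(R,S)$-bimodules. Given a set $\mathcal R$ of algebras containing the unit $\one$, the cyclic bar construction is the cyclic object of $\PrL$ with
\[
\cC_q=\bigoplus_{R_0,\dots,R_q\in\mathcal R}\cB(R_q,R_0)\otimes\cB(R_0,R_1)\otimes\dots\otimes\cB(R_{q-1},R_q).
\]
Its face $d_i$ forms the relative tensor product over $R_i$.

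\begin{definition}\label{def:cocontinuous}
Let $\cT$ be presentable. The $\infty$-category of \emph{cocontinuous twisted shadows} on algebras in $\cV$ with values in $\cT$ is
\[
\TwSh(\cV;\cT):=\lim_{\mathcal R}\Fun^L(|\cC_\bullet|,\cT).
\]
\end{definition}

This is Berman's notion of a coherent trace \cite{Berman}; compare \cite{HessRasekh}. A cocone on $\cC_\bullet$ gives the functors $T_R$ in degree $0$ and the maps $\theta$ in degree $1$. Degree $2$ and the degeneracy $M\mapsto(M,U)$ give \eqref{eq:axioms}. The simplex $(U,M)$ is not degenerate, so $\Psi$ is not required to be the identity. Thus a cocontinuous twisted shadow induces a twisted shadow on the homotopy bicategory.

If $\cV$ and $\cT$ are ordinary categories, the limit of the cosimplicial category $\Fun^L(\cC_\bullet,\cT)$ is its category of descent data. In this case a cocontinuous twisted shadow is just a twisted shadow whose functors $T_R$ preserve colimits.

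Let $f\colon\cV\to\cW$ be a morphism of $\CAlg(\PrL)$ with a symmetric monoidal automorphism $\sigma$. Write ${}^\sigma fM$ for the bimodule $fM$ with its left action precomposed by $\sigma_R$, and put
\[
\HH(fR;{}^\sigma fM):=\bigl|B^{\mathrm{cyc}}_\bullet(fR;{}^\sigma fM)\bigr|.
\]
The \emph{standard cyclicity map} for these objects is the ordinary cyclicity map followed by $\sigma_N$. On elements it is $x\otimes y\mapsto\sigma(y)\otimes x$. When $f$ is the identity and $\sigma$ is the action of a group element, it is the map used in \cite{Sun}.

\subsection{Module categories}
Let $A$ be an algebra in $\cC\in\CAlg(\PrL)$ and let $\cM$ be a $\cC$-module in $\PrL$. By \cite[Theorems~4.8.4.1 and~4.8.4.6]{HA}, colimit-preserving $\cC$-linear functors from right $A$-modules to $\cM$ are given by tensoring with left $A$-modules in $\cM$, and
\begin{equation}\label{eq:basechange}
\cM\otimes_{\cC}\Mod_A(\cC)\simeq\Mod_A(\cM).
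\end{equation}
The next lemma is standard; compare \cite[Proposition~5.29]{MNN}.

\begin{lemma}\label{lem:monadic}
Let $f\colon\cC\to\cD$ be a morphism of $\CAlg(\PrL)$ whose right adjoint $f_*$ preserves colimits. Suppose that $\cC$ is generated under colimits by dualizable objects. Then $X\otimes f_*Y\simeq f_*(fX\otimes Y)$ for all $X$ and $Y$, and the induced functor $\Mod_{f_*\one}(\cC)\to\cD$ is fully faithful. It is an equivalence if $f_*$ is conservative.
\end{lemma}

\begin{proof}
The projection formula holds for dualizable $X$ by adjunction, and extends to all $X$ by colimits. It shows that the unit of the induced adjunction is an equivalence on free modules. Both adjoints preserve colimits, so the unit is always an equivalence. A fully faithful functor with a conservative right adjoint is an equivalence.
\end{proof}

\subsection{Equivariant spectra}
Let $G$ be a compact Lie group. All subgroups are closed. Induction on subgroups means induction on the pair (dimension, number of components), ordered lexicographically. We identify $G$-spaces with the presheaf category $\cP(\cO)$. Closed smooth $G$-manifolds are finite $G$-CW complexes \cite{Illman}, so products of finite $G$-complexes are finite up to equivalence.

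The $\infty$-category $\Sp^G$ is the initial object of $\CAlg(\PrL)$ under $\cP(\cO)_*$ in which all representation spheres $S^V$ are invertible \cite[Appendix~C]{GM}. The orbits $G/H_+$ are compact dualizable generators \cite{LMS}. We write $X^\vee$ for a dual and $\map$ for a mapping spectrum, and often omit $\Sigma^\infty$.

Every endomorphism of an orbit is invertible, and we identify $W_GH$ with the space $\Map_{\cO}(G/H,G/H)$. The functor $\Phi^H\colon\Sp^G\to\Sp$ is the extension to $\Sp^G$, in $\CAlg(\PrL)$, of $X\mapsto\Sigma^\infty X^H$. Let $\iota\colon\mathbb S\to\Phi^H(G/H_+)=(W_GH)_+$ be the inclusion of the identity. By isotropy separation, the natural map
\begin{equation}\label{eq:geometric}
Z^H=\map(G/H_+,Z)\longrightarrow\Phi^HZ,\qquad \alpha\longmapsto\Phi^H(\alpha)\circ\iota,
\end{equation}
is an equivalence whenever $Z^K=0$ for all proper subgroups $K<H$.

\section{The universal target of a twisted shadow}\label{sec:formal}

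In this section we describe the universal twisted shadow for an arbitrary $\cV$, and give a criterion for recognizing its target.

\subsection{Reduction to the unit algebra}
Put $\cE=\cV\otimes\cV$, with inclusions $i_1,i_2\colon\cV\to\cE$ and multiplication $m\colon\cE\to\cV$. Let
\[
\cH:=\cV\otimes_{\cE}\cV\simeq S^1\otimes\cV
\]
be the pushout in $\CAlg(\PrL)$. It comes with two functors $a,b\colon\cV\to\cH$ and an equivalence $am\simeq bm$. Restricting the latter along $i_1$ and $i_2$ gives equivalences $h_1,h_2\colon a\simeq b$. Set $\sigma=h_2^{-1}h_1$. A morphism $\cH\to\cW$ in $\CAlg(\PrL)$ is the same as a morphism $\cV\to\cW$ with a symmetric monoidal automorphism, and $(a,\sigma)$ is the universal such pair.

\begin{prop}\label{prop:formal}
There is a cocontinuous twisted shadow
\[
(R,M)\longmapsto\HH(aR;{}^\sigma aM)\in\cH,
\]
with the standard cyclicity maps, which induces an equivalence $\Fun^L(\cH,\cT)\simeq\TwSh(\cV;\cT)$ for every presentable $\cT$. Restriction from all algebras to the single algebra $\one$ is an equivalence on cocontinuous twisted shadows.
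\end{prop}

\begin{proof}
We use the Dennis--Waldhausen bisimplicial argument. Fix $\mathcal R$, and consider the simplicial $\cE$-module
\[
\cM_q=\bigoplus_{R_0,\dots,R_q}\cB(\one,R_0)\otimes\cB(R_0,R_1)\otimes\dots\otimes\cB(R_q,\one),
\]
where $i_1$ acts on the first factor and $i_2$ on the last. Composition gives an augmentation $\cM_\bullet\to\cB(\one,\one)=\cV$. Since $\one\in\mathcal R$, the underlying augmented simplicial object has an extra degeneracy. Hence $|\cM_\bullet|\simeq\cV$.

Let $\cD_{q,r}$ be the summand of $\cC_{q+r+1}$ on which the last $r+1$ algebras are $\one$. This is a bisimplicial object with augmentations
\[
\cC_q\longleftarrow\cD_{q,r}\longrightarrow\cV^{\otimes(r+1)}.
\]
For fixed $q$, it is the cyclic bar construction of $\cV$ with coefficients in $\cM_q$, whose realization is $\cV\otimes_{\cE}\cM_q$. By \eqref{eq:basechange}, $\cB(\one,R_0)\otimes\cB(R_q,\one)$ is the $\infty$-category of $(i_2R_q,i_1R_0)$-bimodules in $\cE$, and its base change along $m$ is $\cB(R_q,R_0)$. Thus the left augmentation gives $\cV\otimes_{\cE}\cM_\bullet\simeq\cC_\bullet$, and
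\[
|\cC_\bullet|\simeq\cV\otimes_{\cE}|\cM_\bullet|\simeq\cH .
\]
These equivalences are compatible with enlarging $\mathcal R$. This proves corepresentability and the last assertion. The universal cocone is the base change along $m$ of the augmentation $\cM_\bullet\to\cV$.

It remains to identify this cocone in degrees $0$ and $1$. Here $a$ corresponds to the copy of $\cV$ along which we change base, and $b$ to the target of the augmentation. In degree $0$, the augmentation sends an $(i_2R,i_1R)$-bimodule $K$ to $\HH(R;mK)$. This is the $\cE$-linear functor given by tensoring with the bimodule $R$. Its base change sends $M\in\cB(R,R)$ to $\HH(bR;aM)$, where $bR$ acts on the left through $h_2^{-1}$ and on the right through $h_1^{-1}$. Identifying $aR$ with $bR$ by $h_1$ turns this into $\HH(aR;{}^\sigma aM)$.

In degree $1$, the same description sends $(M,N)\in\cB(R,S)\otimes\cB(S,R)$ to the cyclic tensor product of $aM$ and $bN$ over $bR$ and $bS$. The face $d_0$ on $\cM_1$ tensors with $i_1N$, and $d_1$ tensors with $i_2N$. So the comparison with the value on $M\odot N$ identifies $aN$ with $bN$ by $h_1$, while the comparison with the value on $N\odot M$ does so by $h_2$. The resulting map $\theta_{M,N}$ is the ordinary cyclicity map followed by $h_2^{-1}h_1=\sigma$ on $aN$.
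\end{proof}

If $F\colon\cH\to\cW$ is classified by a pair $(f,\sigma)$, then $F$ preserves tensor products and realizations. It therefore carries the universal twisted shadow to $\HH(fR;{}^\sigma fM)$, with the standard cyclicity maps.

\subsection{A recognition criterion}
Now let $\cV$ be either $\Sp^G$ or, for $G$ finite, the category $\Mack_G$ of Mackey functors. Let $X$ and $Y$ range over compact $G$-spectra in the first case and representable Mackey functors in the second. The objects $X\boxtimes Y$ are dualizable generators of $\cE$, and the functors to spectra (respectively, abelian groups) that they corepresent preserve colimits. Maps $X\boxtimes Y\to m_*Z$ are maps $X\otimes Y\to Z$, so $m_*$ is conservative and preserves colimits. Put
\[
\Delta:=m_*\one\in\cE,\qquad\Lambda:=m\Delta\in\cV .
\]
Lemma~\ref{lem:monadic} and \eqref{eq:basechange} give
\begin{equation}\label{eq:Lambda}
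\cV\simeq\Mod_\Delta(\cE),\qquad\cH\simeq\Mod_\Lambda(\cV),
\end{equation}
and $a$ becomes the free module functor. For dualizable $X$, let $e_X\colon X\boxtimes X^\vee\to\Delta$ be adjoint to evaluation, and put $\kappa_X:=m(e_X)\colon X\otimes X^\vee\to\Lambda$.

\begin{lemma}\label{lem:criterion}
Let $F\colon\cH\to\cW$ be classified by $(f,\sigma)$, and let $u\colon\Lambda\simeq a_*\one\to f_*\one$ be the induced map of algebras.
\begin{enumerate}
\item The map $u\kappa_X$ is adjoint to $\ev\circ(\sigma_X\otimes\id)\colon fX\otimes fX^\vee\to\one$.
\item If $f_*$ preserves colimits and $u$ is an equivalence, then $F$ is fully faithful. If $f_*$ is also conservative, then $F$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
The equivalence $\Lambda\simeq a_*\one$ is adjoint to $am\Delta\simeq bm\Delta\to\one$, where the last map is $b$ applied to the counit. Thus $\kappa_X$ is adjoint to $b(\ev)\circ(h_1\otimes h_2)$. Since $h_2$ is monoidal, this equals $a(\ev)\circ(h_2^{-1}h_1\otimes\id)$. Applying $F$ gives (1). For (2), factor $F$ as $\Mod_\Lambda(\cV)\to\Mod_{f_*\one}(\cV)\to\cW$ and use Lemma~\ref{lem:monadic}.
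\end{proof}

\section{Orbits with an automorphism}\label{sec:loops}

We now construct the category to which the criterion will be applied. Objects of $\cL=\Fun(S^1,\cO)$ are pairs $(S,\varphi)$, where $S$ is an orbit and $\varphi$ is an automorphism of $S$. We write $y(S,\varphi)$ for the represented presheaf. Restriction along $p\colon\cL\to\cO$ gives a functor
\[
p^*\colon\cP(\cO)\to\cP(\cL),\qquad (p^*X)(S,\varphi)=\Map(S,X),
\]
which preserves limits and colimits. Precomposition with $\varphi$ defines an automorphism $\sigma$ of $p^*$, and this is symmetric monoidal for the cartesian products.

\subsection{Finiteness}
Given two maps of $G$-spaces $s,t\colon E\to B$, let $\Pi(E,B)\in\cP(\cL)$ be the equalizer of $\sigma_B\circ p^*s$ and $p^*t$. A point of $\Pi(E,B)(S,\varphi)$ is a map $\xi\colon S\to E$ together with a homotopy $s\xi\varphi\simeq t\xi$. We think of $(E,B)$ as a graph with edges $E$ and vertices $B$.

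\begin{lemma}\label{lem:Pi}
The construction $\Pi$ has the following properties.
\begin{enumerate}
\item It preserves products of graphs. Moreover $\Pi(X,*)=p^*X$, and $\Pi(S,S)=y(S,\varphi)$ when $S$ is an orbit and $(s,t)=(\id,\varphi)$.
\item For fixed $B$, it preserves colimits in $E\in\cP(\cO)_{/B\times B}$.
\item Let $E_2=E\times_{t,B,s}E$, with its two projections to $E$. Then $\Pi(E_2,E)\simeq\Pi(E,B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the definition and the equalizer formula for mapping spaces in $\Fun(S^1,\cO)$. The presheaf $\Pi(E,B)$ is the pullback of $p^*E\to p^*B\times p^*B$ along $(\id,\sigma_B)$. Colimits of presheaves are stable under pullback, which gives (2).

For (3), note that $E_2\to E\times E$ is the pullback of the diagonal of $B$ along $t\times s$. Hence $\Pi(E_2,E)$ is the equalizer of $p^*t$ and $p^*s\circ\sigma_E$. By naturality, $p^*s\circ\sigma_E\simeq\sigma_B\circ p^*s$.
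\end{proof}

\begin{prop}\label{prop:finite}
If $B$ is an orbit and $E$ is a finite $G$-complex, then $\Pi(E,B)$ is compact. Consequently, for every finite based $G$-complex $X$, the presheaf $p^*X$ is compact, and smashing with it preserves compact objects of $\cP(\cL)_*$.
\end{prop}

\begin{proof}
Write $B=G/K$ and induct on $K$. By Lemma~\ref{lem:Pi}(2), we may assume that $E=G/H$. If $s$ is an equivalence, then $\Pi(E,B)\simeq y(B,ts^{-1})$ is representable.

Otherwise $H$ is conjugate to a proper subgroup of $K$. Under the equivalence between $G$-spaces over $G/K$ and $K$-spaces, the maps $t$ and $s$ correspond to orbits $K/H'$ and $K/H''$. Therefore
\[
E_2\simeq G\times_K(K/H'\times K/H'').
\]
This is a closed smooth $G$-manifold, hence a finite $G$-complex. The presheaf $\Pi(E_2,G/H)$ is compact by induction, and it is equivalent to $\Pi(E,B)$ by Lemma~\ref{lem:Pi}(3).

For a finite $G$-complex $X$, Lemma~\ref{lem:Pi}(1) now shows that $p^*X=\Pi(X,*)$ and $p^*X\times y(S,\varphi)=\Pi(X\times S,S)$ are compact. The based statements follow by taking finite colimits and retracts.
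\end{proof}

\subsection{Stabilization}
We abbreviate $p^*S^V$ to $S^V$.

\begin{definition}
Let $\SpL$ be the initial object of $\CAlg(\PrL)$ under $\cP(\cL)_*$ in which $S^V$ is invertible for every representation $V$ of $G$.
\end{definition}

This category is stable, since $S^1$ is inverted. The cyclic permutation of $S^V\wedge S^V\wedge S^V$ is homotopic to the identity, so the inversion is the colimit in $\PrL$ of copies of $\cP(\cL)_*$ along smash products with spheres; see \cite[Section~2]{Robalo} and \cite[Section~6.1]{Hoyois}. By Proposition~\ref{prop:finite}, the transition functors preserve compact objects. It follows that the objects $S^{-V}\wedge\Sigma^\infty y(S,\varphi)_+$ are compact generators, and that
\begin{equation}\label{eq:stablemaps}
\Map(\Sigma^\infty A,\Sigma^\infty B)\simeq\colim_V\Map(S^V\wedge A,S^V\wedge B)
\end{equation}
for all based presheaves $A,B$ with $A$ compact.

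By the universal property of $\Sp^G$, the pair $(p^*,\sigma)$ extends to a symmetric monoidal functor $p^*\colon\Sp^G\to\SpL$ with an automorphism $\sigma$. This functor preserves compact objects, so its right adjoint $p_*$ preserves colimits. By Lemma~\ref{lem:monadic}, $p_*$ satisfies the projection formula.

\subsection{Geometric fixed points}
Fix $H\leq G$ and write $W=W_GH$. Let $\cL_H\subseteq\cL$ be the full subcategory of pairs $(S,\varphi)$ with $S\simeq G/H$. It is an $\infty$-groupoid, and the functor $j\colon W\to\cL_H$, $w\mapsto(G/H,w)$, is the fiber of $p$ over $G/H$.

Restricting a based presheaf to $\cL_H$ and taking suspension spectra sends each $S^V$ to an invertible local system. We therefore obtain morphisms of $\CAlg(\PrL)$
\[
\Phi_H\colon\SpL\to\Fun(\cL_H^{op},\Sp),\qquad\Phi^H:=j^*\Phi_H\colon\SpL\to\Fun(W,\Sp).
\]
Let $\Phi^{H,w}Y$ be the stalk of $\Phi^HY$ at $w$. For $X\in\Sp^G$, the local system $\Phi^Hp^*X$ is constant with value $\Phi^HX$, and $\sigma$ acts on its stalk at $w$ by the Weyl action of $w$. Indeed, both statements hold for $G$-spaces by definition, and extend by the universal property.

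Let $\cF$ be the family of conjugates of proper subgroups of $H$, and put $\widetilde E=p^*\widetilde E\cF$. This presheaf is contractible on orbits with isotropy in $\cF$ and is $S^0$ elsewhere. Let $\cL_{\leq H}$ consist of the pairs whose isotropy is subconjugate to $H$. A based presheaf is \emph{supported on} a full subcategory if it is contractible at all other objects.

\begin{lemma}\label{lem:isotropy}
Let $A\in\cP(\cL)_*$ be compact and supported on $\cL_{\leq H}$. For every $Y\in\SpL$, the functor $\Phi_H$ induces an equivalence
\[
\map(\Sigma^\infty A,\widetilde E\wedge Y)\longrightarrow\map(\Phi_H\Sigma^\infty A,\Phi_HY).
\]
\end{lemma}

\begin{proof}
The subcategory $\cL_{\leq H}$ is a sieve, so $A$ is left Kan extended from it. Left Kan extension is fully faithful and preserves colimits, so the restriction of $A$ to $\cL_{\leq H}$ is compact. Further restriction to $\cL_H$ sends each representable to a representable or to the initial object. Thus $A|_{\cL_H}$ is compact. The same applies to $S^V\wedge A$.

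Both sides of the asserted equivalence therefore preserve colimits in $Y$. It suffices to treat $Y=S^{-V}\wedge\Sigma^\infty B$. These objects are closed under suspension and desuspension, so it suffices to compare mapping spaces. Replacing $A$ by $S^V\wedge A$, we may take $Y=\Sigma^\infty B$.

No object of $\cL_H$ maps to an object with isotropy in $\cF$. Hence the restriction of $S^V\wedge\widetilde E\wedge B$ to $\cL_{\leq H}$ is right Kan extended from $\cL_H$. Combining the two Kan extensions gives
\[
\Map(S^V\wedge A,S^V\wedge\widetilde E\wedge B)\simeq\Map\bigl((S^V\wedge A)|_{\cL_H},(S^V\wedge B)|_{\cL_H}\bigr).
\]
Take the colimit over $V$. On the left, use \eqref{eq:stablemaps}. On the right, first take the colimit over $V\oplus\mathbb R^r$ as $r\to\infty$. By compactness, the result is the mapping space of the associated local systems of spectra. The remaining transition maps are equivalences, because $\Phi_HS^V$ is invertible.
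\end{proof}

\begin{prop}\label{prop:fixed}
Let $Y\in\SpL$.
\begin{enumerate}
\item The counit $p^*p_*Y\to Y$ induces an equivalence $\Phi^Hp_*Y\to\lim_W\Phi^HY$.
\item If $\Phi^{H,w}Y=0$ for all $H$ and $w$, then $Y=0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By the projection formula, neither side changes when $Y$ is replaced by $\widetilde E\wedge Y$. After this replacement, \eqref{eq:geometric} is an equivalence for $Z=p_*Y$. It is then enough to prove that the composite
\[
\map(p^*G/H_+,Y)\simeq(p_*Y)^H\longrightarrow\Phi^Hp_*Y\longrightarrow\lim_W\Phi^HY
\]
is an equivalence. This composite sends $\alpha$ to $\Phi^H(\alpha)\circ\iota$.

The presheaf $p^*G/H_+$ is compact by Proposition~\ref{prop:finite}, and is supported on $\cL_{\leq H}$. The restriction of $p^*(G/H)$ to $\cL_H$ has total space $j\colon W\to\cL_H$. Hence $\Phi_H(p^*G/H_+)\simeq j_!\mathbb S$, where $j_!$ is left adjoint to $j^*$ and the unit is $\iota$. The composite is thus the equivalence of Lemma~\ref{lem:isotropy} followed by this adjunction.

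(2) Let $\mathcal I$ be the tensor ideal of objects annihilated by all $\Phi^{H,w}$. We show by induction on $H$ that $\map(\Sigma^\infty y(G/H,w)_+,Y)=0$ for all $w$ and all $Y\in\mathcal I$. Applied to the objects $S^V\wedge Y$, this proves the claim.

For any based presheaf $B$, the presheaf $p^*E\cF_+\wedge B$ is a colimit of based representables with isotropy in $\cF$. The inductive hypothesis therefore gives
\[
\map(p^*E\cF_+\wedge Y',Y'')=0\qquad(Y''\in\mathcal I),
\]
first for $Y'=S^{-V}\wedge\Sigma^\infty B$ and then for all $Y'$. Taking $Y'=Y$ and $Y''=p^*E\cF_+\wedge Y$ shows that $p^*E\cF_+\wedge Y=0$. Thus $Y\simeq\widetilde E\wedge Y$, and Lemma~\ref{lem:isotropy} gives
\[
\map(\Sigma^\infty y(G/H,w)_+,Y)\simeq\Phi^{H,w}Y=0.\qedhere
\]
\end{proof}

\section{The universal twisted shadow of $G$-ring spectra}\label{sec:main}

Take $\cV=\Sp^G$, and let $F\colon\cH\to\SpL$ be classified by $(p^*,\sigma)$. In this section we show that $F$ is fully faithful, determine its image, and describe that image in classical terms when $G$ is finite.

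\subsection{The classification}

\begin{lemma}\label{lem:PhiLambda}
Let $X=G/H_+$ and $W=W_GH$. The composite
\[
(W_+)^\vee\xrightarrow{\ \iota\wedge\id\ }W_+\wedge(W_+)^\vee\simeq\Phi^H(X\wedge X^\vee)\xrightarrow{\ \Phi^H\kappa_X\ }\Phi^H\Lambda
\]
is an equivalence.
\end{lemma}

\begin{proof}
Put $Z=(\id\otimes\Phi^H)(\Delta)\in\Sp^G\otimes\Sp\simeq\Sp^G$. Since $\Phi^H$ is symmetric monoidal, we have $\Phi^Hm\simeq\Phi^H\otimes\Phi^H$, and hence $\Phi^HZ\simeq\Phi^H\Lambda$.

For a compact $G$-spectrum $Q$, let $r_Q=\map(Q,-)$, a colimit-preserving functor. For compact $Q'$ we have
\[
\map\bigl(Q',(r_Q\otimes\id)\Delta\bigr)\simeq\map(Q\boxtimes Q',\Delta)\simeq\map(Q\wedge Q',\one).
\]
Thus the map $Q^\vee\to(r_Q\otimes\id)\Delta$ adjoint to $e_Q$ is an equivalence. Applying $\Phi^H$ gives an equivalence
\begin{equation}\label{eq:Z}
\Phi^H(Q^\vee)\xrightarrow{\ \simeq\ }\map(Q,Z),
\end{equation}
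adjoint to $(\id\otimes\Phi^H)(e_Q)\colon Q\wedge\Phi^H(Q^\vee)\to Z$.

If $K<H$ is proper, then $(G/K)^H$ is empty, so \eqref{eq:Z} gives $Z^K=0$. Therefore \eqref{eq:geometric} is an equivalence for $Z$. The map in the statement is \eqref{eq:Z} for $Q=X$, followed by \eqref{eq:geometric}.
\end{proof}

Recall that $Y\in\SpL$ is unipotent if each $\Phi^HY$ lies in the localizing subcategory of $\Fun(W_GH,\Sp)$ generated by the constant local system $\mathbb S$.

\begin{prop}\label{prop:equivalence}
The functor $F$ induces a symmetric monoidal equivalence
\[
\Sp^G\otimes_{\Sp^G\otimes\Sp^G}\Sp^G\simeq\SpU .
\]
\end{prop}

\begin{proof}
We first show that $u\colon\Lambda\to p_*\one$ is an equivalence. It suffices to do so on geometric fixed points. Fix $H$, and consider
\[
(W_+)^\vee\xrightarrow{\ \simeq\ }\Phi^H\Lambda\xrightarrow{\ \Phi^Hu\ }\Phi^Hp_*\one\xrightarrow{\ \simeq\ }\lim_W\mathbb S=(W_+)^\vee ,
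\]
where the equivalences come from Lemma~\ref{lem:PhiLambda} and Proposition~\ref{prop:fixed}(1). By Lemma~\ref{lem:criterion}(1), this composite is adjoint to the following map of constant local systems on $W$:
\[
(W_+)^\vee\xrightarrow{\ \iota\wedge\id\ }W_+\wedge(W_+)^\vee\xrightarrow{\ \Phi^H\sigma\wedge\id\ }W_+\wedge(W_+)^\vee\xrightarrow{\ \ev\ }\mathbb S .
\]
The automorphism $\Phi^H\sigma$ is induced by the map of spaces $(w,v)\mapsto(w,v\circ w)$ over $W$. It carries the constant section $\iota$ to the diagonal section. The displayed map is therefore the tautological evaluation map, whose adjoint is the identity of $(W_+)^\vee$. Hence $\Phi^Hu$ is an equivalence. By Lemma~\ref{lem:criterion}(2), $F$ is fully faithful.

The image of $F$ is the localizing subcategory generated by the objects $p^*X$, and these are unipotent. Conversely, let $Y$ be unipotent, and let $C$ be the cofiber of the counit $FF_*Y\to Y$. Then $C$ is unipotent and $F_*C=0$, so $p_*C=0$. By Proposition~\ref{prop:fixed}(1), $\lim_W\Phi^HC=0$ for every $H$. This says that $\Phi^HC$ is right orthogonal to the constant local system. It also lies in the localizing subcategory generated by that local system, so it is zero. Proposition~\ref{prop:fixed}(2) gives $C=0$.
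\end{proof}

\begin{thm}\label{thm:main}
Let $G$ be a compact Lie group. Then $\UTHH(R;M)=\HH(p^*R;{}^\sigma p^*M)$, with the standard cyclicity maps, is a cocontinuous twisted shadow with values in $\SpU$.
\begin{enumerate}
\item It induces an equivalence $\Fun^L(\SpU,\cT)\simeq\TwSh(\Sp^G;\cT)$ for every presentable $\cT$.
\item For central $z\in G$ there is a morphism $s_z^*\colon\SpL\to\Sp^G$ in $\CAlg(\PrL)$ with
\[
s_z^*\UTHH(R;M)\simeq\THH(R;{}^zM).
\]
For $H\leq G$ and $w\in W_GH$, we have
\[
\Phi^{H,w}\UTHH(R;M)\simeq\THH(\Phi^HR;{}^w\Phi^HM).
\]
Both equivalences respect the standard cyclicity maps.
\item We have $\SpU=\SpL$ if and only if $G$ is finite.
\end{enumerate}
\end{thm}

\begin{proof}
The first assertion and (1) follow from Propositions~\ref{prop:formal} and~\ref{prop:equivalence}.

For (2), a central element defines a section $s_z\colon\cO\to\cL$ of $p$, namely $S\mapsto(S,z)$. Restriction along $s_z$ preserves representation spheres, so it extends to $s_z^*\colon\SpL\to\Sp^G$. It carries the pair $(p^*,\sigma)$ to $(\id,z)$, as can be checked on $G$-spaces. Likewise, $\Phi^{H,w}$ carries $(p^*,\sigma)$ to $(\Phi^H,w)$. Now apply the observation following Proposition~\ref{prop:formal}.

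For (3), a local system on a finite set is a retract of a constant one, so all objects are unipotent when $G$ is finite. Suppose that $\dim G>0$, and let $Y=\Sigma^\infty y(G/e,\id)_+$. If this compact object were unipotent, it would lie in the thick subcategory generated by the compact generators $p^*G/H_+$ of $\SpU$. Then $\Phi^{e,\id}Y$ would be a finite spectrum. But $\Phi^{e,\id}Y$ is the suspension spectrum of the free loop space $G\times\Omega G$. The identity component of $G$ is rationally a nonempty product of odd spheres, so this space has infinite-dimensional rational homology.
\end{proof}

\begin{remark}\label{rem:center}
By \eqref{eq:Lambda}, the $\infty$-category of colimit-preserving $\cE$-linear endofunctors of $\cV$ is also $\Mod_\Lambda(\cV)$. Thus the Drinfeld center of $\Sp^G$ is equivalent to $\SpU$ as an $\infty$-category.
\end{remark}

\subsection{Finite groups}\label{subsec:finite}
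Let $G$ be finite of exponent $n$. Put $\Gamma=G\times C_n$, let $c$ be a generator of $C_n$, and let $\cN$ be the family of subgroups of $\Gamma$ that do not surject onto $C_n$.

\begin{prop}\label{prop:model}
The category $\SpL$ is symmetric monoidally equivalent to the localization of $\Sp^\Gamma$ consisting of those $E$ with $E^J=0$ for all $J\in\cN$.
\end{prop}

\begin{proof}
Every automorphism $\varphi$ of a $G$-orbit satisfies $\varphi^n=\id$. Letting $c$ act as $\varphi$ identifies $\cL$ with the category of $\Gamma$-orbits on which $G$ acts transitively. These are the orbits $\Gamma/J$ with $J\notin\cN$. Consequently, $\cP(\cL)_*$ is the localization of based $\Gamma$-spaces given by smashing with $\widetilde E\cN$.

For a representation $V$ of $G$, let $V'=\Map(C_n,V)$ be the coinduced representation of $\Gamma$. For $S\in\cL$ we have $\Map_\Gamma(S,V')=\Map_G(S,V)$, and one-point compactification shows that $S^{V'}$ restricts to $p^*S^V$. Every representation of $\Gamma$ is a summand of some $V'$. Hence $\SpL$ is obtained from based $\Gamma$-spaces by inverting the map $S^0\to\widetilde E\cN$ and making all representation spheres invertible. Performing these two steps in the opposite order gives the stated localization.
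\end{proof}

\section{Properties of cocontinuous twisted shadows}\label{sec:properties}

We now deduce results about arbitrary cocontinuous twisted shadows on $G$-ring spectra. Throughout, $G$ is a compact Lie group.

\begin{thm}\label{thm:generation}
Sending $E$ to the twisted shadow $(R,M)\mapsto\map(\one,E\wedge\UTHH(R;M))$ defines an equivalence
\[
\SpU\simeq\TwSh(\Sp^G;\Sp).
\]
The right side is generated as a localizing subcategory by the twisted shadows $\THH(\Phi^HR;{}^w\Phi^HM)$. If $G$ is finite, every object has the form $(E\wedge\UTHH(R;M))^\Gamma$ for an essentially unique $\Gamma$-spectrum $E$ with $E^J=0$ for $J\in\cN$.
\end{thm}

\begin{proof}
The compact objects of $\SpU$ form the thick subcategory generated by the $p^*G/H_+$. They are dualizable and closed under duals. Hence $E\mapsto\map(\one,E\wedge-)$ is an equivalence $\SpU\simeq\Fun^L(\SpU,\Sp)$. Theorem~\ref{thm:main} gives the first statement, and Proposition~\ref{prop:model} gives the last.

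Let $\mathcal K\subseteq\Fun^L(\SpU,\Sp)$ be the localizing subcategory generated by the $\Phi^{H,w}$. The whole functor category is generated by the functors $Y\mapsto\map(p^*G/H_+,Y)=(p_*Y)^H$. We show by induction on $H$ that these lie in $\mathcal K$.

The functor $\Phi^Hp_*$ lies in $\mathcal K$ by Proposition~\ref{prop:fixed}(1), because $W_GH$ is a finite complex. The fiber of $(p_*Y)^H\to\Phi^Hp_*Y$ is $(E\cF_+\wedge p_*Y)^H$. As a functor of $Y$, it is built by colimits from the functors
\[
(H/K_+\wedge p_*Y)^H\simeq\map_{\Sp^H}\bigl((H/K_+)^\vee,p_*Y\bigr),\qquad K<H\text{ proper}.
\]
By the Wirthm\"uller isomorphism \cite{LMS}, $(H/K_+)^\vee$ is induced from a compact $K$-spectrum. It therefore lies in the thick subcategory generated by the $H/J_+$ with $J\leq K$. The inductive hypothesis shows that the fiber lies in $\mathcal K$.
\end{proof}

\begin{thm}\label{thm:period}
Let $k\geq1$. Then $\Psi^k\simeq\id$ for every cocontinuous twisted shadow on $G$-ring spectra if and only if $G$ is finite and its exponent divides $k$.
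\end{thm}

\begin{proof}
It suffices to consider the universal twisted shadow. Suppose first that $G$ is finite, with exponent dividing $k$. The circle action on the realization of the cyclic object $\cC_\bullet$ gives an automorphism $\rho$ of the identity functor of $|\cC_\bullet|$. The orbit of a $0$-simplex $M$ is the $1$-simplex $t_1s_0M=(U,M)$. With the appropriate orientation, $\rho$ therefore restricts to $\Psi$ on $\cC_0$.

The inclusion of the cyclic bar construction on $\{\one\}$ is a map of cyclic objects, and it is an equivalence on realizations by Proposition~\ref{prop:formal}. This identifies the circle action with translation on $S^1\otimes\Sp^G$; compare \cite[Proposition~IV.2.2]{NS}. On the other side, rotation of loops acts on $\cL$, and hence on $\SpL$. The loop $\sigma$ is the orbit of $p^*$ under this action, so $F$ is the $S^1$-equivariant extension of $p^*$. Thus $\rho$ is induced by the rotation automorphism of $\id_{\cL}$, whose component at $(S,\varphi)$ is $\varphi$. Since $\cL$ is an ordinary category and $\varphi^k=\id$ for every object, we get $\rho^k\simeq\id$.

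Conversely, suppose that $\Psi^k\simeq\id$. For the unit ring and the bimodule $G_+$, the operator $\Psi$ is the automorphism $\sigma$ of $p^*G_+$. Apply $\Phi^e$ to $\sigma^k$ and precompose with $\iota$. The result is a map of constant local systems $\mathbb S\to G_+$ on $G$, adjoint to the stable map $G_+\to G_+$ induced by $g\mapsto g^k$. The same procedure applied to the identity gives the constant map at the identity element. So these two maps agree on homology.

If $\dim G>0$, the $k$th power map of the identity component has degree $k^{\operatorname{rank}G}\neq0$ \cite{Hopf}, which is a contradiction. Hence $G$ is finite, and $H_0$ shows that $g^k=1$ for all $g\in G$.
\end{proof}

\section{Twisted shadows of Green functors}\label{sec:green}

Let $G$ be finite, and keep the notation $\Gamma$, $c$, $\cN$ of Section~\ref{subsec:finite}. We first identify the universal twisted shadow on Green functors. We then compare it with the twists of ordinary shadows.

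\subsection{The universal twisted shadow}
Let $\cA_G$ be the Burnside category. We regard Mackey functors as additive presheaves on $\cA_G$, and write $\underline A_X$ for the one represented by $X$. Let $\cA_{\cL}$ be the quotient of $\cA_\Gamma$ by the tensor ideal generated by the orbits with isotropy in $\cN$. Its morphism groups are free abelian on the isomorphism classes of spans whose apex is a single $G$-orbit. Let $\Mack_{\cL}$ be the category of additive presheaves on $\cA_{\cL}$, with Day convolution. Its objects are the $\Gamma$-Mackey functors that vanish on $\cN$.

The coinduction functor $PX=\Map(C_n,X)$ from finite $G$-sets to finite $\Gamma$-sets preserves products and pullbacks. A $G$-transitive $\Gamma$-orbit in $P(X\sqcup Y)$ lies in $PX$ or in $PY$, since $\Gamma$-maps $S\to P(X\sqcup Y)$ are $G$-maps $S\to X\sqcup Y$. Hence $P$ induces an additive symmetric monoidal functor $\cA_G\to\cA_{\cL}$. The central element $c$ acts on it by a monoidal automorphism. Left Kan extension gives a functor $p^*\colon\Mack_G\to\Mack_{\cL}$ with an automorphism $\sigma$.

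\begin{prop}\label{prop:green}
The twisted shadow $\HH_0(p^*\underline R;{}^\sigma p^*\underline M)\in\Mack_{\cL}$ is the universal cocontinuous twisted shadow on $G$-Green functors.
\end{prop}

In view of Remark~\ref{rem:center}, the underlying equivalence $\cH\simeq\Mack_{\cL}$ is a form of Tambara's theorem \cite{Tambara}. We need to know the functor that induces it, so we give a short direct proof.

\begin{proof}
The right adjoint $p_*$ is precomposition with $P$, so it preserves colimits. It is conservative because each $G$-transitive $\Gamma$-orbit $S$ embeds in $PS$. By Lemma~\ref{lem:criterion}, it remains to show that $u\colon\Lambda(X)\to\cA_{\cL}(PX,*)$ is bijective for each finite $G$-set $X$. The target is free on the isomorphism classes of triples $(S,\varphi,f)$ with $(S,\varphi)\in\cL$ and $f\colon S\to X$ a $G$-map.

The biadditive presheaf $\Delta$ sends $(B,B')$ to $\cA_G(B\times B',*)\cong\cA_G(B',B)$, so it is generated by the evaluation maps. Since $m$ is right exact, the maps $\kappa_B\colon\underline A_{B\times B}\to\Lambda$ are jointly surjective. Thus $\Lambda(X)$ is generated by the classes $[E,B]$ of maps of finite $G$-sets
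\[
(s,t,f)\colon E\to B\times B\times X,
\]
and these classes are additive in $E$. By Lemma~\ref{lem:criterion}(1), $u[E,B]$ is the class of the $\Gamma$-set $\{\xi\in PE: c\cdot s\xi=t\xi\}$ over $PX$. Define $v(S,\varphi,f)$ to be the class of $(\id,\varphi,f)\colon S\to S\times S\times X$. Evaluation at the identity of $C_n$ identifies $\{\xi\in PS:c\cdot\xi=\varphi\xi\}$ with $(S,\varphi)$, so $uv=\id$.

To see that $v$ is surjective, we use the analogue of Lemma~\ref{lem:Pi}(3). Evaluation is dinatural, so $\kappa_B\circ(s\otimes\id)=\kappa_E\circ(\id\otimes s^\vee)$. Applying this to $(\id,t,f)\colon E\to E\times B\times X$ gives
\begin{equation}\label{eq:block}
[E,B]=[E\times_{t,B,s}E,\,E],
\end{equation}
where $(e,e')$ maps to $(e,e',f(e))$. By additivity and \eqref{eq:block}, the group $\Lambda(X)$ is generated by classes in which both $B$ and $E$ are orbits. We use descending induction on $|B|\leq|G|$. If $s$ is bijective, then $[E,B]=v(B,ts^{-1},fs^{-1})$. Otherwise $|E|>|B|$, and \eqref{eq:block} writes $[E,B]$ as a sum of classes covered by the inductive hypothesis.
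\end{proof}

\subsection{Comparison with twists of ordinary shadows}
Let $\Bbbk\subseteq\mathbb Q$ be a subring. By Proposition~\ref{prop:green}, cocontinuous twisted shadows $T$ with values in $\Bbbk$-modules correspond to additive functors $\underline E\colon\cA_{\cL}\to\Mod_\Bbbk$. These are $\Gamma$-Mackey functors of $\Bbbk$-modules vanishing on $\cN$. The correspondence satisfies $T_\one(\underline A_X)=\underline E(PX)$, and $\Psi$ acts on this module as $c$.

For a central element $z\in G$, the \emph{$z$-twist} of an ordinary shadow $T'$ is the twisted shadow $\underline M\mapsto T'({}^z\underline M)$ of \cite[Section~4.1]{Sun}.

\begin{lemma}\label{lem:twist}
The twisted shadow corresponding to $\underline E$ is the $z$-twist of an ordinary shadow if and only if $c$ and $z$ act in the same way on $\underline E$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:formal}, a cocontinuous twisted shadow is equivalent to its restriction $(T_\one,\theta)$ to the unit Green functor. On this restriction, twisting by $z$ leaves $T_\one$ unchanged and replaces $\theta_{X,Y}$ by $T_\one(z_Y\otimes\id)\circ\theta_{X,Y}$. This formula preserves \eqref{eq:axioms}, so it defines an action of the center $Z(G)$ on all cocontinuous twisted shadows. It multiplies $\Psi_Y$ by $T_\one(z_Y)$.

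A cocontinuous twisted shadow is ordinary as soon as $\Psi=\id$ on $T_\one$. Indeed, every $\underline R$-bimodule is a quotient of one of the form $M\odot N$ with $M\colon\underline R\to\one$ and $N\colon\one\to\underline R$, and $\Psi_{M\odot N}$ is conjugate to $\Psi_{N\odot M}$.

Thus $T$ is the $z$-twist of an ordinary shadow if and only if $\Psi_Y=T_\one(z_Y)$ for all Mackey functors $Y$. It suffices to check this for $Y=\underline A_X$, where it says that $c$ and $z$ agree on $\underline E(PX)$. Every object of $\cA_{\cL}$ is a summand of some $PX$, so the lemma follows.
\end{proof}

\begin{thm}\label{thm:exhaust}
The following are equivalent.
\begin{enumerate}
\item Every cocontinuous twisted shadow on $G$-Green functors with values in $\Bbbk$-modules is a direct sum of twists of ordinary shadows by central elements of $G$.
\item The group $G$ is abelian and $|G|$ is invertible in $\Bbbk$.
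\end{enumerate}
\end{thm}

\begin{proof}
Assume (2). Then $\Gamma$ is abelian and $|\Gamma|$ is invertible, so the primitive idempotents $e_J$ of the Burnside ring, indexed by $J\leq\Gamma$, give a splitting $\underline E=\bigoplus_Je_J\underline E$. If $J\in\cN$, then $e_J$ is a combination of orbits with isotropy in $\cN$, so $e_J\underline E=0$. Otherwise choose $z\in G$ with $z^{-1}c\in J$. The value $(e_J\underline E)(\Gamma/K)$ vanishes unless $J\leq K$, and in that case $z^{-1}c$ acts trivially on $\Gamma/K$. By Lemma~\ref{lem:twist}, $e_J\underline E$ gives the $z$-twist of an ordinary shadow. This proves (1).

Suppose next that $G$ has a noncentral element $g$. Put $J=\langle g^{-1}c\rangle$ and
\[
\underline E(X)=\Bbbk[X^J]_{Z(G)}.
\]
Taking $J$-fixed points preserves pullbacks and disjoint unions, so this is a Mackey functor. It vanishes on $\cN$ because $J\notin\cN$. The center $Z(G)$ acts trivially on it. If (1) held, Lemma~\ref{lem:twist} would force $c$ to act trivially as well. However, $\underline E(\Gamma/J)=\Bbbk[C_G(g)/Z(G)]$, and $c$ acts on this module by multiplication by $g$. So (1) fails.

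Finally, suppose that $G$ is abelian and that a prime $\ell$ dividing $|G|$ is not invertible in $\Bbbk$. Let $\zeta$ be a primitive $\ell$th root of unity, and choose a surjection $\chi\colon G\to\langle\zeta\rangle$. For $i=0,1$, extend it to a character $\chi_i$ of $\Gamma$ by $\chi_i(c)=\zeta^i$. The kernels $J_0$ and $J_1$ are distinct subgroups of index $\ell$, and neither lies in $\cN$. Define
\[
\underline E(\Gamma/J_i)=\Bbbk[\zeta],\qquad\underline E(\Gamma/\Gamma)=\Bbbk[\zeta]/(1-\zeta)=\mathbb F_\ell,
\]
and let all other values on orbits be zero. Let $\Gamma$ act on $\underline E(\Gamma/J_i)$ through $\chi_i$. Let the two transfers to $\underline E(\Gamma/\Gamma)$ be the quotient maps, and let all restrictions to proper subgroups be zero. The only nontrivial instance of the double coset formula is $1+\zeta+\dots+\zeta^{\ell-1}=0$, so $\underline E$ is a Mackey functor.

An endomorphism of $\underline E$ is a pair of elements of the domain $\Bbbk[\zeta]$ that are congruent modulo $1-\zeta$. Hence $\underline E$ has no nontrivial idempotents and is indecomposable. If (1) held, a single $z\in G$ would act as $c$ on $\underline E$. This requires both $\chi(z)=1$ and $\chi(z)=\zeta$, so (1) fails.
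\end{proof}

\end{document}
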